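\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\I}{\mathbb I}
\newcommand{\mO}{\mathcal O}
\newcommand{\mG}{\mathcal G}
\newcommand{\mV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{B^\alpha_{11}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Spatial inhomogeneity in Darcy's problem: minimax rates,\\
Laplace priors and a barrier for Gaussian priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
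We study the recovery of a spatially inhomogeneous coefficient in the equation
$\nabla\cdot(f\nabla u)=g$ on a domain in $\R^d$, $d\ge2$, from an observation of $u$ in white
noise of level $\eps$. The parameter belongs to a ball of the Besov space $\ba$, with sufficiently
large smoothness and radius. Put $\delta_\eps(a)=\eps^{2a/(2a+d+3)}$. Up to logarithmic factors, we
prove that the minimax rate in $L^2$-loss is $\delta_\eps(\alpha-1/2)$, that the best contraction
rate among \emph{all} Gaussian priors is $\delta_\eps(\alpha-d/2)$, and that a Laplace wavelet prior
contracts at the rate $\delta_\eps(\alpha-1/2-\eta)$ with an explicit $\eta=O(1/\alpha)$. In this
non-linear inverse problem a Laplace prior therefore outperforms every Gaussian prior by a
polynomial factor. The Gaussian lower bound comes from a theorem for general differentiable forward
maps, which bounds contraction rates from below by Kolmogorov widths. The minimax rate is determined
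by coefficients whose solution has a hypersurface of critical points. We show that these exist for
every smooth domain and every positive source.
\end{abstract}

\tableofcontents

\section{Introduction}

In a statistical inverse problem one seeks a function $F$ from noisy measurements of its image
$\mG(F)$ under a smoothing, and often non-linear, forward map. The standard test case for Bayesian
methods \cite{S10} is \emph{Darcy's problem}, where $\mG(F)=u$ solves
\begin{equation}\label{darcy}
\nabla\cdot(f\nabla u)=g\ \text{ on }\mO,\qquad u=0\ \text{ on }\partial\mO,\qquad f=\Phi\circ F.
\end{equation}
Here $g>0$ is a known source and the link function $\Phi$ keeps the coefficient positive.

Coefficients in applications tend to vary strongly in a few places and little elsewhere. Such
\emph{spatial inhomogeneity} is described by the Besov spaces $\ba$, over which linear estimators are
polynomially suboptimal \cite{DJ98}. This is a main reason to replace Gaussian priors by wavelet
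series with Laplace coefficients \cite{LSS09,ADH21}. Agapiou and Wang \cite{AW24} proved contraction
rates for these priors in non-linear inverse problems, including \eqref{darcy}. For $\mG=\mathrm{Id}$
they also showed that no Gaussian prior is minimax over $\ba$. They left two questions open
(Remark~3.7 and the end of Section~4 there). What is the minimax rate for the coefficient in
\eqref{darcy}? And are Gaussian priors still suboptimal when $\mG$ is non-linear?

Laplace priors have since been studied in density estimation \cite{G23} and made adaptive
\cite{AS24}. The lower bounds that cover all Gaussian priors \cite{AW24,GRS22} rest on the linearity
of the posterior mean, which is lost for non-linear $\mG$. In Darcy's problem, Abraham and Deo
\cite{AD23} give a lower bound for Whittle--Mat\'ern priors and compositional parameters. As for
rates, the estimators in \cite{NVW20,W26} achieve $\eps^{(2\alpha-2)/(2\alpha+2+d)}$ over Sobolev
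balls. Rei\ss{} and Wang \cite{RW26} found the minimax rate, up to logarithms, on local H\"older
classes around the constant coefficient on a ball, and Liu, Chang and Hu \cite{LCH26} treat linear
functionals. These results concern homogeneous smoothness.

\subsubsection*{Contributions}

We answer both questions for sufficiently smooth parameters. Throughout,
\begin{equation}\label{rate}
\delta_\eps(a)=\eps^{\frac{2a}{2a+d+3}}.
\end{equation}
For Darcy's problem over large balls of $\ba$, with loss $\|F-F_0\|_{L^2}$, we obtain the following
rates up to logarithmic factors.
\begin{center}
\begin{tabular}{lll}
minimax rate & $\delta_\eps(\alpha-\frac12)=\eps^{\frac{2\alpha-1}{2\alpha+2+d}}$
 & Theorem~\ref{thm:minimax}\\[3pt]
a Laplace prior (upper bound) & $\delta_\eps(\alpha-\frac12-\eta)$, \ $\eta=\frac{6d+8}{\alpha-d+3}$
 & Theorem~\ref{thm:post}\\[3pt]
best Gaussian prior & $\delta_\eps(\alpha-\frac d2)=\eps^{\frac{2\alpha-d}{2\alpha+3}}$
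 & Theorems~\ref{thm:gauss} and \ref{thm:post}
\end{tabular}
\end{center}
No assumption is made on the shape of the domain or on the critical points of $u$. The Gaussian
lower bound allows any mean and any covariance, both depending on $\eps$. It follows from
Theorem~\ref{thm:width}, which holds for general forward maps and also applies to the Schr\"odinger
equation.

Sections~\ref{sec:gen} and \ref{sec:pde} state the results and Sections~\ref{sec:pf2} and
\ref{sec:pf3} prove them. Section~\ref{sec:laplace} contains a concentration inequality for Laplace
posteriors.

\subsubsection*{Proof ideas}

Suppose that the mass a Gaussian measure gives to some ball of radius $\delta$ grows by at most a
factor $e^m$ when the radius is doubled. Then the measure has only $O(m)$ directions of variance above
$\delta^2/m$. Contraction of the non-linear posterior implies such a doubling bound for the posterior
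of the linearised model, whose covariance does not depend on the truth. Hence a Gaussian prior cannot
accommodate many more than $m$ orthogonal spikes. This is the geometry behind the failure of linear
estimators \cite{DLM90,DJ98}. Lower bounds for Gaussian priors through masses of balls go back to
Castillo \cite{C08}.

The linearisation of \eqref{darcy} contains a transport operator along $\nabla u$ \cite{R81}. It
smooths most functions by one derivative, but at frequency $N$ there are about $N^{d-1}$ directions
which it smooths by two. This explains the number $d+3$ in \eqref{rate}. These directions are
cheapest in $\ba$ when they are single bumps, which happens if $\nabla u$ vanishes on a hypersurface.
The gain of two derivatives for a bump at one critical point is used in \cite{LCH26}; we construct a
whole critical hypersurface by a fixed point argument. Our estimator is related to the
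wavelet--vaguelette method \cite{D95}. Since the transport moves errors between resolution levels, we
use approximate vaguelettes and close the estimate by a contraction across levels.

Combining a rate for $\mG(F)$ with a stability estimate, as in \cite{NVW20,GN20,AW24}, does not
detect that the bad directions are few. For the Laplace posterior we use that route only to
localise. We then compare with the case $F_0=0$, where the averaged posterior is an even log-concave
perturbation of the prior, and bound its covariance with an argument from \cite{ENT18,BK20}.

\subsubsection*{Outlook}

We do not know whether a Laplace prior attains the minimax exponent exactly, that is, whether $\eta$
can be removed. Nor do we determine the logarithmic factors. The smoothness thresholds exclude
discontinuous coefficients, and the one in Theorem~\ref{thm:post} is large. The lower bounds for
\eqref{darcy} need a large radius, and faster rates may be possible in a small neighbourhood of a
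coefficient with non-degenerate critical points.

\subsubsection*{Basic notation and function spaces}

Let $\mO\subset\R^d$ be a bounded smooth domain and $K\subset\mO$ a compact set with non-empty
interior. We write $\|\cdot\|$ for $L^2$-norms and operator norms, $\|\cdot\|_p$ for $L^p$-norms, and
$\lesssim$, $\simeq$ for inequalities up to constants.

Fix an orthonormal basis of compactly supported wavelets on $\R^d$ of regularity greater than
$\alpha$. Let $\psi_{kl}$, $k\ge k_0$, $1\le l\le L_k\simeq2^{kd}$, be those whose support meets $K$,
with the scaling functions included in level $k_0$. We take $k_0\ge1$ so large that all their
supports lie in a compact set $K'\subset\mO$. For $F=\sum F_{kl}\psi_{kl}$ we use the norm and the
parameter sets
\[
\|F\|_{\ba}=\sum_{k}2^{k(\alpha-d/2)}\sum_l|F_{kl}|,\qquad
\mV_r=\{F:\operatorname{supp}F\subset K,\ \|F\|_{\ba}\le r\}.
\]
This norm is equivalent to the usual one, and $\mV_r$ is bounded in $C^s$ for $s<\alpha-d$. Standard
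elliptic estimates \cite{GT} are used without further reference.

\section{Results with general forward maps}\label{sec:gen}

Let $\mG:L^2(\mO)\to L^2(\mathcal D)$ be measurable, where $\mathcal D$ is a Borel subset of a
Euclidean space. We observe
\begin{equation}\label{model}
Y_\eps=\mG(F)+\eps\W,
\end{equation}
with $\W$ a Gaussian white noise, and write $P_F$ and $E_F$ for the law of $Y_\eps$ and its
expectation. A family of priors $\Pi_\eps$ on $L^2(\mO)$ \emph{contracts at rate $\delta_\eps$ over
$\mV_r$} if
\[
\sup_{F_0\in\mV_r}E_{F_0}\,\Pi_\eps\big(F:\|F-F_0\|>\delta_\eps\,\big|\,Y_\eps\big)\to0
\qquad\text{as }\eps\to0 .
\]
We only require a condition on $\mG$ at one point.

\begin{ass}[Differentiability]\label{ass}
There are $F_*\in L^2(\mO)$, constants $L\ge1$, $\theta\in(0,1]$ and a linear operator $\I$ with
$\|\I\|\le L$ such that
\[
\|\mG(F_*+h)-\mG(F_*)-\I h\|\le L\|h\|^{1+\theta}\qquad\text{whenever }\|h\|\le1 .
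\]
\end{ass}

\begin{thm}[Gaussian priors and Kolmogorov widths]\label{thm:width}
Under Assumption~\ref{ass} there is $C=C(L)$ with the following property. Let $\eps,\delta>0$,
$m\ge1$ and $0<t\le1/3$, and let $\Theta\subset L^2(\mO)$ be a set containing $0$ such that
\begin{equation}\label{thetacond}
t^{2+\theta}\le m\eps^2,\qquad \|h\|\le t,\quad \|\I h\|^2\le m\eps^2\quad\text{for all }h\in\Theta .
\end{equation}
Suppose that some Gaussian prior $\Pi$ on $L^2(\mO)$ satisfies
\begin{equation}\label{contr}
P_{F_*+h}\Big(\Pi\big(\|F-F_*-h\|\le\delta\,\big|\,Y_\eps\big)\ge\tfrac12\Big)\ge\tfrac34
\qquad\text{for all }h\in\Theta.
\end{equation}
Then $\Theta$ lies within distance $C\delta$ of a linear subspace of dimension at most $Cm$.
\end{thm}

\begin{cor}\label{cor:spikes}
Grant Assumption~\ref{ass} with $F_*\in\mV_{r'}$ for some $r'<r$. Let $\gamma>0$, $\kappa\ge0$ and
$\theta(\alpha-d/2)>2\kappa$. Suppose that for all large $N$ there are $n\simeq N^\gamma$ orthonormal
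functions $\psi_j$ supported in $K$ with
\[
\|\psi_j\|_{\ba}\lesssim N^{\alpha-d/2},\qquad \|\I\psi_j\|\lesssim N^{-\kappa}.
\]
If a family of Gaussian priors contracts at rate $\delta_\eps$ over $\mV_r$, then for small $\eps$
\[
\delta_\eps\gtrsim\eps^{\frac{2\alpha-d}{2\alpha-d+2\kappa+\gamma}}.
\]
\end{cor}

For $\mG=\mathrm{Id}$, $d=\gamma=1$ and $\kappa=0$ this is the rate in Theorem~4.1 of \cite{AW24} with
$p=1$.

\section{Results for PDE inverse problems}\label{sec:pde}

\subsection{Preliminaries}

From now on $d\ge2$, $\alpha$ is an integer and $g\in C^\infty(\bar\mO)$ is strictly positive. We fix
$K_{\min}\in(0,1)$ and a smooth bijection $\Phi:\R\to(K_{\min},\infty)$ with $\Phi(0)=1$ and
$\Phi'>0$, each of whose derivatives is bounded. Let $\mG(F)=u_f$ solve \eqref{darcy}.

An arbitrary Gaussian prior may charge rough functions, so we define $u_f$ for every $F\in L^2(\mO)$.
It is the Lax--Milgram solution in the completion of $C_c^\infty(\mO)$ under
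$(\int f|\nabla v|^2)^{1/2}$. This space lies in $H^1_0(\mO)$ and contains all $C^1(\bar\mO)$
functions vanishing on $\partial\mO$. For bounded $F$ we recover the usual weak solution.

\subsection{Steady-state diffusion equation}

Below, $r_0$ denotes a constant depending on $\mO,K,g,\Phi$ and $\alpha$.

\begin{thm}[Minimax rate]\label{thm:minimax}
Let $\alpha\ge3d+3$.

\textbf{i)} For every $r>0$ there are estimators $\hat F$ such that, for small $\eps$,
\[
\sup_{F_0\in\mV_r}E_{F_0}\|\hat F-F_0\|\lesssim\delta_\eps(\alpha-\tfrac12)\log(1/\eps).
\]

\textbf{ii)} For $r\ge r_0$ and small $\eps$, every estimator $\hat F$ satisfies
\[
\sup_{F_0\in\mV_r}E_{F_0}\|\hat F-F_0\|\gtrsim\delta_\eps(\alpha-\tfrac12).
\]
\end{thm}

\begin{thm}[Lower bound for Gaussian priors]\label{thm:gauss}
Let $\alpha>5d/2$ and $r\ge r_0$. If a family of Gaussian priors on $L^2(\mO)$ contracts at rate
$\delta_\eps$ over $\mV_r$, then $\delta_\eps\gtrsim\delta_\eps(\alpha-d/2)$ for small $\eps$.
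\end{thm}

For the upper bounds we truncate the wavelet series of \cite{LSS09,AW24} and change its scaling.
Given $a>0$, let $\Pi_\eps$ be the law of
\begin{equation}\label{prior}
F=\rho\sum_{k:\,2^k\le M_*}\sum_l2^{(d/2-\alpha)k}\xi_{kl}\psi_{kl},
\end{equation}
where the $\xi_{kl}$ are i.i.d.\ and
\[
M_*=\eps^{-\frac1{\alpha-d-1}},\qquad N=\eps^{-\frac2{2a+d+3}},\qquad \rho=\eps N^{\alpha+2-d/2}.
\]

\begin{thm}[Posterior contraction]\label{thm:post}
There is $\alpha_0=\alpha_0(d)$ such that, for $\alpha\ge\alpha_0$ and every $r>0$, the priors
\eqref{prior} contract at rate $\delta_\eps(a)\log(1/\eps)$ over $\mV_r$ in each of these cases.

\textbf{i)} The $\xi_{kl}$ are standard Laplace and $a=\alpha-\frac12-\eta$, where
$\eta=\frac{6d+8}{\alpha-d+3}$.

\textbf{ii)} The $\xi_{kl}$ are standard normal and $a=\alpha-\frac d2$.
\end{thm}

Part \textbf{ii)} shows that the exponent in Theorem~\ref{thm:gauss} is sharp. Once $\alpha\ge\alpha_0$
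is so large that $\eta<(d-1)/2$, the Laplace prior in part \textbf{i)} is polynomially faster than
every Gaussian prior over $\mV_r$, $r\ge r_0$.

\subsection{Steady-state Schr\"odinger equation}

The general theorem also covers the second example of \cite{AW24}.

\begin{thm}\label{thm:schr}
Let $\mG(F)$ be the weak solution of $\frac12\Delta u-(\Phi\circ F)u=0$ on $\mO$, $u=g$ on
$\partial\mO$. Let $\alpha>5d/2$ and $r>0$. If a family of Gaussian priors contracts at rate
$\delta_\eps$ over $\mV_r$, then $\delta_\eps\gtrsim\eps^{(2\alpha-d)/(2\alpha+4)}$ for small $\eps$.
\end{thm}

This is polynomially slower than the usual rate $\eps^{2\alpha/(2\alpha+4+d)}$ of a problem that is
ill-posed of degree two.

\subsection{Remarks}

\begin{rem}[Loss function]
The link $\Phi$ is Lipschitz, and bi-Lipschitz on bounded intervals. So Theorems~\ref{thm:minimax} and
\ref{thm:post} also hold for the loss $\|f-f_0\|$. Theorems~\ref{thm:gauss} and \ref{thm:schr} measure
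the error on the scale on which the prior is Gaussian. They carry over to $\|f-f_0\|$ whenever the
posterior concentrates on a fixed ball of $L^\infty$, a property on which the theory for rescaled
priors \cite{GN20} relies. We make no such claim without this property.
\end{rem}

\begin{rem}[Scaling of the prior]
For large $\alpha$, the exponent of our Laplace scaling is close to that of $\rho=N^{-(d-1)}$. The
scaling in \cite{AW24} is designed for estimating $u_f$ and corresponds to $\rho=N^{-d}$. Thus we
regularise less, in line with the number of directions that are hard to estimate.
\end{rem}

\section{Proofs for Section~\ref{sec:gen}}\label{sec:pf2}

The first lemma compares integrated likelihoods without any entropy condition.

\begin{lem}\label{lem:compare}
Let $\Pi$ be a finite non-zero measure on a set $B$, and let $a_1,a_2:B\to L^2(\mathcal D)$ be
measurable with $\|a_i\|\le s$ and $\|a_1-a_2\|\le s'$, where $0<s'\le s$. Put
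\[
\ell_i=\frac{\W(a_i)}\eps-\frac{\|a_i\|^2}{2\eps^2},\qquad Z_i(B)=\int_Be^{\ell_i}d\Pi .
\]
Then $E|\log(Z_1(B)/Z_2(B))|\le C(s'/s+ss'/\eps^2)$ for a universal constant $C$.
\end{lem}

\begin{proof}
Normalise $\Pi(B)=1$. Let $p=s/s'$ and $\ell=\ell_2+p(\ell_1-\ell_2)$. H\"older's inequality gives
$Z_1\le Z_2^{1-1/p}(\int e^\ell d\Pi)^{1/p}$. With Jensen's inequality for $Z_2$ we get
\[
p\log(Z_1/Z_2)\le\log\Big(1+\int e^\ell d\Pi\Big)+\int|\ell_2|\,d\Pi .
\]
At each point of $B$, the variable $\ell$ is normal with mean at most $s^2/\eps^2$ and variance at
most $4s^2/\eps^2$. Hence the right side, which is non-negative, has expectation at most
$C(1+s^2/\eps^2)$. Exchanging the two indices completes the proof.
\end{proof}

\begin{lem}\label{lem:doubling}
Let $\mu=N(z,\Sigma)$ be a Gaussian measure on a separable Hilbert space, let $m\ge1$, and suppose
that
\[
0<\mu(\|x\|\le2\delta)\le e^m\mu(\|x\|\le\delta).
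\]
Let $P$ be the spectral projection of $\Sigma$ onto the eigenvalues above $\delta^2/m$. Then
$\operatorname{rank}P\le Cm$ and $\|(I-P)z\|\le C\delta$ for a universal constant $C$.
\end{lem}

\begin{proof}
As $\mu$ is log-concave, $t\mapsto\log\mu(\|x\|\le t)$ is concave. Hence
$\mu(\|x\|\le(j+1)\delta)\le e^{mj}\mu(\|x\|\le\delta)$ for $j\ge1$. The probability measure
$d\mu'\propto e^{-m\|x\|^2/(2\delta^2)}d\mu$ therefore satisfies
\[
\mu'\big(j\delta<\|x\|\le(j+1)\delta\big)\le e^{-m(j^2-2j-1)/2},
\]
so that $\int\|x\|^2d\mu'\le C\delta^2$. But $\mu'$ is Gaussian, with mean
$(I+m\Sigma/\delta^2)^{-1}z$ and covariance $\Sigma(I+m\Sigma/\delta^2)^{-1}$. The norm of this mean
is at least $\|(I-P)z\|/2$, and the trace of this covariance is at least
$\delta^2\operatorname{rank}P/(2m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
By translating the prior we may assume $F_*=0$. We may also assume $\delta<t$, since otherwise the
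subspace $\{0\}$ will do. Realise all the observations \eqref{model} with the same noise $\W$.

Fix $h\in\Theta$. Let $B$ and $B'$ be the closed balls about $h$ of radii $\delta$ and $2\delta$, and
note that $\Pi(B)>0$ by \eqref{contr}. Put $a_1(F)=\mG(F)-\mG(h)$ and $a_2(F)=\I(F-h)$. Under $P_h$
the posterior is proportional to $e^{\ell_1}d\Pi$. Lemma~\ref{lem:compare} applies on $B$ and on $B'$
with $s=8Lt$ and $s'=2L(3t)^{1+\theta}$, and its bound is $O(m)$ by \eqref{thetacond}. By Markov's
inequality and \eqref{contr}, there is $m'=C(L)m\ge m$ such that the event
\[
\Omega_h=\{Z_2(B')\le e^{m'}Z_2(B)\}
\]
has probability greater than $1/2$.

The measure proportional to $e^{\ell_2}d\Pi$ is the posterior in a linear Gaussian model
\cite[Proposition~3.1]{KVV11}. With $H=\I^*\I/\eps^2$ and $\Gamma$ the prior covariance, it equals
\[
N\big(z(\W)+\Sigma Hh,\ \Sigma\big),\qquad
\Sigma=\Gamma^{1/2}(I+\Gamma^{1/2}H\Gamma^{1/2})^{-1}\Gamma^{1/2}.
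\]
Neither $z(\W)$ nor $\Sigma$ depends on $h$, and $\|\Sigma^{1/2}H^{1/2}\|\le1$. Let $P$ project onto
the eigenvalues of $\Sigma$ above $\delta^2/m'$.

The event $\Omega_h\cap\Omega_0$ has positive probability. On it, apply Lemma~\ref{lem:doubling} to
the two linear posteriors, recentred at $h$ and at $0$. This gives $\operatorname{rank}P\le Cm'$ and,
after subtracting the two means, $\|(I-P)(h-\Sigma Hh)\|\le2C\delta$. Finally,
\[
\|(I-P)\Sigma Hh\|\le\|(I-P)\Sigma^{1/2}\|\,\|\Sigma^{1/2}H^{1/2}\|\,\|H^{1/2}h\|
\le\delta\sqrt{m/m'}\le\delta .
\]
So every $h\in\Theta$ is within $(2C+1)\delta$ of the range of $P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spikes}]
Define $N$ by $N^{d/2-\alpha}=\eps N^{\kappa+\gamma/2}$. Put $t=cN^{d/2-\alpha}$,
$\Theta=\{0,t\psi_1,\dots,t\psi_n\}$ and $m=n/(2C)$, with $C$ from Theorem~\ref{thm:width}. Then
$\|t\I\psi_j\|^2\lesssim c^2n\eps^2$ and $t^{2+\theta}\lesssim n\eps^2N^{2\kappa}t^\theta=o(n\eps^2)$.
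For small $c$ and $\eps$ we thus have \eqref{thetacond} and $F_*+\Theta\subset\mV_r$, and
\eqref{contr} follows from Markov's inequality. Any subspace $V$ of dimension at most $n/2$ satisfies
$\sum_j\operatorname{dist}(\psi_j,V)^2\ge n/2$. Hence $C\delta_\eps\ge t/\sqrt2$.
\end{proof}

\section{Proofs for Section~\ref{sec:pde}}\label{sec:pf3}

\subsection{The linearised problem}

For a base point $F\in C^1(\bar\mO)$, with $f=\Phi\circ F$ and $u=u_f$, define
\[
b=\Phi'(F)\nabla u,\qquad Th=\nabla\cdot(hb),\qquad \mathcal L=\nabla\cdot(f\nabla\,\cdot\,),\qquad
\I=-\mathcal L^{-1}T,
\]
where $\mathcal L^{-1}$ is taken with Dirichlet conditions. Put $R(h)=\mG(F+h)-\mG(F)-\I h$.

\begin{lem}\label{lem:lin}
Let $0<\theta<2/d$. Uniformly over $F$ in bounded subsets of $C^1(\bar\mO)$ and $h\in L^2(\mO)$,
\[
\|\mG(F+h)-\mG(F)\|+\|\I h\|\lesssim\|h\|,\qquad
\|R(h)\|\lesssim\min\big(\|h\|^{1+\theta},\ \|h\|_\infty\|h\|\big).
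\]
\end{lem}

\begin{proof}
Put $e=\Phi(F+h)-f$ and $w=\mG(F+h)-u$. Then $|e|\lesssim|h|$, $|e-\Phi'(F)h|\lesssim h^2$ and
$\|\nabla u\|_\infty\lesssim1$. Testing the identity
$\int(f+e)\nabla w\cdot\nabla z=-\int e\nabla u\cdot\nabla z$ with $z=w$ gives
$\|\nabla w\|\lesssim\|h\|$. Likewise $\|\nabla\I h\|\lesssim\|h\|$. This proves the first claim, and
$\|\nabla R(h)\|\lesssim\|h\|$. For $z\in C^1(\bar\mO)$ vanishing on $\partial\mO$,
\begin{equation}\label{Rid}
\int f\nabla R(h)\cdot\nabla z=-\int\big[e\nabla w+(e-\Phi'(F)h)\nabla u\big]\cdot\nabla z .
\end{equation}
The bracket has $L^2$-norm $O(\|h\|_\infty\|h\|)$, which gives the second bound on $R(h)$.

The bracket also has $L^1$-norm $O(\|h\|^2)$. For $q>d$, $\mathcal L^{-1}$ maps $L^q$ boundedly into
$C^1(\bar\mO)$. By duality $\|R(h)\|_{q'}\lesssim\|h\|^2$, where $q'=q/(q-1)$. The
Gagliardo--Nirenberg inequality gives
$\|R\|\lesssim\|R\|_{q'}^{\vartheta}\|\nabla R\|^{1-\vartheta}\lesssim\|h\|^{1+\vartheta}$ with
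$\vartheta(\frac12-\frac1q+\frac1d)=\frac1d$. Since $\vartheta\to2/d$ as $q\downarrow d$, and
$\|R(h)\|\lesssim\|h\|$, the first bound follows.
\end{proof}

In the rest of this subsection $\alpha>d+3$ and $F\in\mV_r$, and constants are uniform in $F$. Then
$u$ is bounded in $C^3(\bar\mO)$, and we extend $b$ to a compactly supported field bounded in
$C^2(\R^d)$. Fix a compact neighbourhood $K''\subset\mO$ of $K'$ and put
\[
\omega_M(x)=\frac1{1+M|b(x)|}.
\]
Part \textbf{i)} of the next lemma is the classical energy estimate, cf.\ \cite{BCDPW17,NVW20}.

\begin{lem}\label{lem:transport}
Let $h\in H^1(\R^d)$ be supported in $K''$, let $M\ge2$, and fix $c_0>0$.

\textbf{i)} $\|h\|+\|b\cdot\nabla h\|\lesssim\|Th\|$.

\textbf{ii)} $\int_{B(x,c_0/M)}h^2\lesssim\omega_M(x)\|h\|\,\|Th\|$ for all $x$.

\textbf{iii)} $\int_{K''}\omega_M\lesssim M^{-1}\log M$.
\end{lem}

\begin{proof}
\textbf{i)} With $v=h\Phi'(F)/f$ we have $Th=f\nabla u\cdot\nabla v+gv$. Hence
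$\int v\,Th=\frac12\int gv^2$. This bounds $\|h\|$, and $b\cdot\nabla h=Th-h\nabla\cdot b$.

\textbf{ii)} By \textbf{i)} we may assume that $M|b(x)|$ exceeds a large constant. Let
$B=B(x,c_0/M)$, let $\phi_t$ be the flow of $b$, and let $t_0$ be a small constant. With
$G=h^2+|h||b\cdot\nabla h|$, the fundamental theorem of calculus gives
$h(y)^2\lesssim\int_0^{t_0}G(\phi_ty)\,dt$ for almost all $y$. Therefore
\[
\int_Bh^2\lesssim\int G(z)\,\big|\{t\in[0,t_0]:\phi_{-t}z\in B\}\big|\,dz .
\]
As $b$ is Lipschitz, a piece of trajectory of duration $t_0$ that meets $B$ has velocity within
$|b(x)|/2$ of $b(x)$. It spends time $O(1/(M|b(x)|))$ in $B$. Finally,
$\int G\lesssim\|h\|\,\|Th\|$ by \textbf{i)}.

\textbf{iii)} Since $f\Delta u=g-\nabla f\cdot\nabla u$, the Laplacian of $u$ is bounded below by a
positive constant wherever $|\nabla u|$ is small. By the $C^3$ bound, $K''$ is covered by boundedly
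many cubes on each of which either $|\nabla u|\ge c$, or $\partial_i^2u\ge c$ for a fixed $i$. By
Fubini's theorem, $|\{x\in K'':|b(x)|\le s\}|\lesssim s$. Now sum over dyadic values of $s$.
\end{proof}

If $\tilde f\in C^1$ is a second coefficient, equal to $1$ outside $K''$, then
$\nabla\cdot((\tilde f-f)\nabla u)=-\nabla\cdot(\tilde f\nabla(u_{\tilde f}-u))$. So part \textbf{i)}
contains the stability estimate of \cite{NVW20},
\begin{equation}\label{stab}
\|\tilde f-f\|\lesssim\|\tilde f\|_{C^1}\|u_{\tilde f}-u_f\|_{H^2}.
\end{equation}

\begin{lem}[Approximate inverses]\label{lem:inverse}
For all sufficiently large $M$ there are linear operators $A_M$ on $L^2(\mO)$ with
$\|A_M\|\lesssim M^2$ such that the following hold, for $h$ supported in $K'$.

\textbf{i)} $\|h-A_M\I h\|\lesssim\min(\|h\|,\ M^{-1}\|h\|_{H^1})$.

\textbf{ii)} $\sum_{k:\,2^k\le M}\sum_l\|A_M^*\psi_{kl}\|^2\lesssim M^{d+3}\log M$.

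\textbf{iii)} If $N$ is large, $\|\I h\|\le1$, $\|h\|\le N^2$ and $\|h\|_{H^{d+3}}\le N^{d+5}$, then
$h(x)^2\lesssim N^{d+4}\omega_N(x)$.
\end{lem}

\begin{proof}
Let $S_M$ be convolution with $\varphi_M=M^d\varphi(M\cdot)$. Here $\varphi$ is smooth and supported
in the unit ball, has integral $1$, and has vanishing moments of orders $1,\dots,d+2$. As in
Friedrichs' commutator lemma,
\[
(S_MT-TS_M)h(x)=\int\Big[\nabla\varphi_M(y)\cdot\big(b(x-y)-b(x)\big)
-\varphi_M(y)\nabla\cdot b(x)\Big]h(x-y)\,dy .
\]
The bracket is $O(M^d)$ and vanishes for $|y|>1/M$. Its integral in $y$ is
$(S_M-I)\nabla\cdot b(x)=O(1/M)$. Hence
\begin{equation}\label{comm}
\|(S_MT-TS_M)h\|\lesssim\min(\|h\|,\ M^{-1}\|h\|_{H^1}).
\end{equation}
For large $M$, the operator $S_M\mathcal L:L^2(\mO)\to L^2(K'')$ is defined by duality and has norm
$O(M^2)$. Since $Th=-\mathcal L\I h$, we obtain
\begin{equation}\label{TS}
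\|TS_Mh\|\lesssim M^2\|\I h\|+\|h\| .
\end{equation}

By Lemma~\ref{lem:transport}\,\textbf{i)}, $T$ has a bounded left inverse $T^+$ on $L^2(K'')$, which we
take to vanish on the orthogonal complement of the range of $T$. Put $A_M=-T^+S_M\mathcal L$. Then
\[
A_M\I h=S_Mh+T^+(S_MT-TS_M)h,
\]
and \textbf{i)} follows from \eqref{comm}.

Let $x_{kl}$ lie in the support of $\psi_{kl}$. By Lemma~\ref{lem:transport}\,\textbf{ii)},
\[
\|(T^+)^*\psi_{kl}\|^2=\sup_h\frac{\langle h,\psi_{kl}\rangle^2}{\|Th\|^2}\lesssim\omega_{2^k}(x_{kl}).
\]
The function $\omega_{2^k}$ varies by a bounded factor on the support of $\psi_{kl}$. So
$\sum_l\omega_{2^k}(x_{kl})\lesssim k2^{k(d-1)}$ by Lemma~\ref{lem:transport}\,\textbf{iii)}, which
proves \textbf{ii)}.

For \textbf{iii)}, put $h_M=(S_{2M}-S_M)h$ and write
\[
h=S_N(S_Nh)+\sum_{M=N,2N,4N,\dots}(S_{2M}+S_M)h_M .
\]
We have $\|h_M\|\lesssim N^2(N/M)^{d+3}$, and $\|Th_M\|\lesssim M^2$ by \eqref{TS}. The Cauchy--Schwarz
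inequality and Lemma~\ref{lem:transport}\,\textbf{ii)} give
\[
|(S_{2M}+S_M)h_M(x)|^2\lesssim M^d\omega_M(x)\|h_M\|\,\|Th_M\|\lesssim N^{d+4}\omega_N(x)\,\frac NM .
\]
In the same way $|S_N(S_Nh)(x)|^2\lesssim N^{d+4}\omega_N(x)$. Summing the square roots proves the
claim.
\end{proof}

\subsection{A coefficient with a critical hypersurface}

\begin{prop}\label{prop:patch}
There is a smooth function $F_*$ supported in $K$ such that $\nabla\mG(F_*)$ vanishes on a flat
$(d-1)$-dimensional disc in the interior of $K$.
\end{prop}

\begin{proof}
It suffices to find a smooth $f_*\ge1$, equal to $1$ outside $K$, whose solution has this property.
Place the origin in the interior of $K$ and write $B_s=B(0,s)$. Let $A\ge1$ be a large and $\nu>0$ a
small constant, both depending only on $d$.

\textbf{Step 1: a round minimum.} Take $s$ with $B_{4s}\subset K$. Let $f_2\ge1$ be smooth, equal to
$A$ on $B_{2s}$ and to $1$ outside $B_{3s}$. Let $\beta\ge0$ be smooth and positive exactly on the
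annulus $2s<|x|<3s$. Put $f_1=f_2+\Lambda\beta$ and $u_1=u_{f_1}$.

As $\Lambda\to\infty$, $u_1$ stays bounded in $H_0^1$ and $\int\beta|\nabla u_1|^2\to0$. A weak limit
point is thus constant on the annulus, which is connected. On $B_{2s}$ it equals, up to a constant,
the Dirichlet solution of $A\Delta u=g$. By interior estimates the convergence holds in
$C^2(\bar B_s)$. After rescaling, this Dirichlet solution tends to a round paraboloid as $s\to0$.

Fix $s$ small and then $\Lambda$ large. Dilate $B_s$ to $B_1$, divide $f_1$ by $A$, and multiply $u_1$
and $g$ by suitable constants. We are then in the situation
\[
f_1=1\text{ on }B_1,\qquad \big\|u_1-u_1(0)-|x|^2/2\big\|_{C^2(\bar B_1)}\le\nu .
\]
We shall change $f_1$ only inside $B_1$, keeping it above a constant $c_d>0$. The choice
$A\ge1/c_d$ then gives $f_*\ge1$ in the original units.

\textbf{Step 2: flattening.} Let $\mathcal A=\{1/2\le|x|\le3/4\}$, and let $\mathcal E$ be the set of
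functions $q$ supported in $\mathcal A$ with $\|q\|_{C^{1/2}}\le\nu'$. For $q\in\mathcal E$ let $v$ be
the Dirichlet solution of $\nabla\cdot(f_1\nabla v)=g+q$ on $\mO$. Fix $\nu'>0$ so small that
$\|v-u_1\|_{C^{2,1/2}}\le\nu$. Then $v$ has a unique minimum $x_q=O(\nu)$ in $B_1$.

Let $p$ be smooth and convex with $p(t)=\max(t,0)$ for $|t|\ge1/4$, and put
\[
U(y)=y_1^2/4+p\big(|y|^2/2-1-y_1^2/4\big).
\]
Then $U$ is convex and $\Delta U\ge1/2$. It equals $y_1^2/4$ on $B_1$ and $|y|^2/2-1$ outside $B_3$.
Take $\zeta\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. For small $\sigma>0$ set
\[
\tilde v(x)=v(x)+\zeta(y)\big[v(x_q)+\sigma^2(U(y)+1)-v(x)\big],\qquad y=(x-x_q)/\sigma .
\]
At points of $B_1$ with $|y|\ge3$, Taylor's formula shows that $D^2\tilde v=I+O(\nu)$. Thus $\tilde v$
is convex on $B_1$, where it satisfies
\[
\tfrac12\le\Delta\tilde v\le C_d,\qquad \|\Delta\tilde v\|_{C^{1/2}}\lesssim\sigma^{-1/2}.
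\]
Its gradient vanishes on the disc $\{y_1=0,\ |y|\le1\}$.

\textbf{Step 3: transport.} Let $\phi_t$, $t\ge0$, be the flow of $-\nabla\tilde v$. It maps $B_s$
into itself for $1/4\le s\le1$, and it is $1$-Lipschitz by convexity. On $B_1$ define
\[
J_t=\exp\Big(-\int_0^t\Delta\tilde v\circ\phi_\tau\,d\tau\Big),\qquad
w=\int_0^\infty\big((\Delta v-\Delta\tilde v)\circ\phi_t\big)J_t\,dt .
\]
Along trajectories, $w$ solves
\begin{equation}\label{wake}
\nabla\tilde v\cdot\nabla w+w\Delta\tilde v=\Delta v-\Delta\tilde v .
\end{equation}
Since $\int_0^\infty(\Delta\tilde v\circ\phi_t)J_t\,dt=1$, we have
$1+w=\int_0^\infty(\Delta v\circ\phi_t)J_t\,dt\ge c_d$ for some $c_d\in(0,1)$.

The function $\Delta v-\Delta\tilde v$ is supported in $B(x_q,4\sigma)$. A trajectory starting in
$\mathcal A$ does not reach this ball before the time $t_\sigma=(1+C\nu)^{-1}\log(1/(16\sigma))$, and
until then $\Delta\tilde v\ge d-C\nu$. As $d\ge2$, it follows that
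$J_t\lesssim\sigma e^{-(t-t_\sigma)/2}$ on $\mathcal A$ for $t\ge t_\sigma$. The $C^{1/2}$-seminorm of
$\log J_t$ is $O(t\sigma^{-1/2})$. Hence, uniformly in $q\in\mathcal E$,
\begin{equation}\label{wsmall}
\|w\|_{C^{1/2}(\mathcal A)}\lesssim\sigma^{1/2}\log(1/\sigma).
\end{equation}

\textbf{Step 4: a fixed point.} Take $\chi\in C_c^\infty(B_{3/4})$ with $0\le\chi\le1$ and $\chi=1$ on
$B_{1/2}$. For small $\sigma$, \eqref{wsmall} shows that $q\mapsto-w\nabla\chi\cdot\nabla v$ maps
$\mathcal E$ into itself. The set $\mathcal E$ is convex and compact in the uniform norm. The map is
continuous in that norm, because uniform convergence in $\mathcal E$ implies $C^2$ convergence of $v$
and $\tilde v$, and hence uniform convergence of $w$. By Schauder's theorem there is
$q\in\mathcal E$ with $q=-w\nabla\chi\cdot\nabla v$.

At this fixed point all functions are smooth. Indeed, $v$ is smooth in $B_{1/2}$, where $q=0$. The
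linearised flow is non-expanding, so by Duhamel's formula all derivatives of $\phi_t$ and of
$\log J_t$ grow at most polynomially in $t$, locally in $B_{1/2}$. As $J_t\le e^{-t/2}$, $w$ is smooth
in $B_{1/2}$. On $B_1\setminus B_{1/3}$, \eqref{wake} is the ordinary differential equation
\[
\nabla v\cdot\nabla w=-gw+w^2\,\nabla\chi\cdot\nabla v
\]
along the flow of $\nabla v$, with smooth data on the transversal sphere $|x|=1/3$. If
$v\in C^{j,1/2}$ with $j\ge2$, this gives $w,q\in C^{j-1,1/2}$ and then $v\in C^{j+1,1/2}$. Smoothness
follows by induction.

Put $f_*=f_1+\chi w$, which is at least $c_d$ on $B_1$. By \eqref{wake},
\[
\nabla\cdot(f_*\nabla\tilde v)=g+q+w\nabla\chi\cdot\nabla v=g\quad\text{on }\mO .
\]
So $u_{f_*}=\tilde v$, whose gradient vanishes on a disc.
\end{proof}

\subsection{Lower bounds}

Take $F_*$ from Proposition~\ref{prop:patch} as the base point and put $r_0=\|F_*\|_{\ba}+1$. Let
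$\psi\in C_c^\infty(B(0,1))$ be even with $\|\psi\|=1$. Choose $n\simeq N^{d-1}$ points $x_j$ on the
critical disc such that the balls $B_j=B(x_j,1/N)$ are disjoint and contained in $K$. The functions
$\psi_j=N^{d/2}\psi(N(\cdot-x_j))$ are orthonormal, and $\|\psi_j\|_{\ba}\lesssim N^{\alpha-d/2}$.

Let $\phi\in L^2(\mO)$ and $z=\mathcal L^{-1}\phi$, so that
$\langle\I\psi_j,\phi\rangle=\int\psi_j\,b\cdot\nabla z$. On $B_j$ we have
$b(x)=Db(x_j)(x-x_j)+O(N^{-2})$. Since $\psi$ is even, in the linear term we may subtract from
$\nabla z$ its mean over $B_j$. Poincar\'e's inequality gives
$|\langle\I\psi_j,\phi\rangle|\lesssim N^{-2}\|z\|_{H^2(B_j)}$. As $\|z\|_{H^2}\lesssim\|\phi\|$,
\begin{equation}\label{spike}
\|\I h\|\lesssim N^{-2}\|h\|\qquad\text{for all }h\in\operatorname{span}(\psi_1,\dots,\psi_n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Since $\alpha>5d/2$, there is $\theta<2/d$ with $\theta(\alpha-d/2)>4$. By Lemma~\ref{lem:lin} and
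\eqref{spike}, Corollary~\ref{cor:spikes} applies with $\kappa=2$ and $\gamma=d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}, part \textbf{ii)}]
Let $N=\eps^{-2/(2\alpha+2+d)}$ and $h_\tau=c\eps N^2\sum_j\tau_j\psi_j$ for $\tau\in\{0,1\}^n$. Then
\[
\|h_\tau\|_{\ba}\lesssim c\eps N^{\alpha+1+d/2}=c,\qquad
\|h_\tau\|_\infty\lesssim N^{1-\alpha}\le N^{-2}.
\]
So $F_*+h_\tau\in\mV_r$ for small $c$. By Lemma~\ref{lem:lin} and \eqref{spike}, the Kullback--Leibler
divergence of $P_{F_*+h_\tau}$ from $P_{F_*}$ is
\[
\frac{\|\mG(F_*+h_\tau)-\mG(F_*)\|^2}{2\eps^2}\lesssim c^2n .
\]
The Varshamov--Gilbert lemma provides $2^{n/8}$ of the $h_\tau$ with mutual distances of order at
least $c\eps N^2\sqrt n\simeq\delta_\eps(\alpha-1/2)$. For small $c$, Fano's inequality proves the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schr}]
Take $F_*=0$ and $u=\mG(0)$, and put $\mathcal L=\frac12\Delta-1$ and
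$\I h=\Phi'(0)\mathcal L^{-1}(hu)$. With $e=\Phi(h)-1$ and $w=\mG(h)-u$, the energy estimate gives
$\|\nabla w\|\lesssim\|h\|$. The remainder $R=w-\I h$ solves $\mathcal LR=ew+(e-\Phi'(0)h)u$, and the
right side has $L^1$-norm $O(\|h\|^2)$. The argument after \eqref{Rid} yields Assumption~\ref{ass} for
every $\theta<2/d$.

Now take $n\simeq N^d$ disjoint normalised bumps of width $1/N$ in $K$, with vanishing moments of
orders $0$ and $1$. Since $\|\I h\|\lesssim\|h\|_{(H^2)^*}$, Corollary~\ref{cor:spikes} applies with
$\kappa=2$ and $\gamma=d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}, part \textbf{i)}}

Let $N=2^J\simeq\eps^{-2/(2\alpha+2+d)}$ and $\delta=\eps N^{(d+3)/2}J$. Adding and subtracting an
independent copy of $\eps\W$ turns $Y_\eps$ into two independent observations $Y'$ and $Y''$ with noise
level $\sqrt2\eps$. The extra randomness can be averaged out at the end, since the loss is convex.

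\textbf{Step 1: a pilot estimator.} Let $\tilde F$ be the restricted penalised least squares estimator
of \cite[Theorem~5.6]{AW24}, computed from $Y'$. By that theorem, it takes values in a fixed ball
$\mV_{r'}$, and uniformly over $F_0\in\mV_r$ we have
$\|\mG(\tilde F)-\mG(F_0)\|\lesssim N^{-\alpha-1}$ outside an event of probability $O(e^{-cN^d})$. We
work outside this event.

Both solutions are bounded in $H^{\alpha-d}$. Interpolation, \eqref{stab} and $\alpha\ge2d+1$ give
\[
\|\tilde F-F_0\|\lesssim N^{-(\alpha+1)(1-2/(\alpha-d))}\le N^{3-\alpha}.
\]
Splitting the wavelet series at level $J$, we get
$\|\tilde F-F_0\|_\infty\lesssim N^{d/2+3-\alpha}+N^{d-\alpha}\lesssim N^{d+2-\alpha}$. Take $\tilde F$
as the base point for $\I$, $R$ and $A_M$. By Lemma~\ref{lem:lin} and $\alpha\ge3d+3$,
\begin{equation}\label{pilot}
\|R(F_0-\tilde F)\|\lesssim N^{d+5-2\alpha}\lesssim\eps .
\end{equation}

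\textbf{Step 2: the estimator.} Merge the levels $k\le J$ into one block with index $J$. Each level
$k>J$ is a block of its own. Let $M_k=2^{k+j_0}$ for $k\ge J$, where $j_0$ is a constant fixed below.
For $F\in\mV_r$, let $Z_k(F)$ be the vector with entries
\[
\big\langle Y''-\mG(\tilde F)-\I(F-\tilde F),\ A_{M_k}^*\psi\big\rangle,
\]
where $\psi$ runs through the wavelets of block $k$. Let $\hat F$ be a measurably chosen element of
$\mV_r$ satisfying the convex constraints
\begin{equation}\label{feasible}
|Z_J(F)|_2\le\delta,\qquad |Z_k(F)|_\infty\le\eps k2^{2k}\quad\text{for all }k>J .
\end{equation}
If there is none, put $\hat F=0$.

We check that $F_0$ is feasible with high probability, given $Y'$. By \eqref{pilot}, the mean of the
Gaussian vector $Z_k(F_0)$ has Euclidean norm $O(\eps2^{2k})$. Its covariance has operator norm
$O(\eps^22^{4k})$. For $k=J$ the covariance has trace $O(\delta^2/J)$, by
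Lemma~\ref{lem:inverse}\,\textbf{ii)}. Gaussian concentration for $k=J$ and a union bound for $k>J$
show that $F_0$ violates \eqref{feasible} with probability at most
$C\sum_{k\ge J}2^{kd}e^{-ck^2}$. The loss is bounded, so the exceptional events contribute $o(\delta)$
to the risk.

\textbf{Step 3: contraction across levels.} Suppose that $F_0$ is feasible. Let $h=\hat F-F_0$, let
$h_k$ be its component in block $k$, and put
\[
S=\sup_{k\ge J}2^{(k-J)/2}\|h_k\|.
\]
This is finite because $\|h\|_{\ba}\le2r$. Since $\|h_j\|_{H^1}\lesssim2^j\|h_j\|$,
Lemma~\ref{lem:inverse}\,\textbf{i)} gives
\[
\|h-A_{M_k}\I h\|\lesssim\sum_{j\ge J}\min(1,2^j/M_k)\|h_j\|\lesssim2^{(J-k-j_0)/2}S,
\]
with constants independent of $j_0$.

The coefficients of $A_{M_k}\I h$ in block $k$ form the vector $Z_k(F_0)-Z_k(\hat F)$. Hence
$\|h_J\|\le C2^{-j_0/2}S+2\delta$. For $k>J$, the coefficients of $h_k$ have $\ell^1$-norm at most
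$2r2^{k(d/2-\alpha)}$, so
\[
\|h_k\|^2\le\|h_k\|\,\|h-A_{M_k}\I h\|+4r\eps k2^{k(2+d/2-\alpha)}.
\]
We have $\eps N^{2+d/2-\alpha}\simeq\eps^2N^{d+3}$ and $\alpha>3+d/2$. The last term is therefore
$O(2^{J-k}\delta^2)$. Altogether $S\le C2^{-j_0/2}S+C'\delta$, with $C$ independent of $j_0$. Fix $j_0$
so that $C2^{-j_0/2}\le1/2$. Then $\|h\|\lesssim S\lesssim\delta$, as required. \qed

\subsection{Proof of Theorem~\ref{thm:post}}

Take $F_0\in\mV_r$ as the base point; all bounds are uniform in $F_0$. Let $V$ be the span of the
wavelets in \eqref{prior}, of dimension $D\simeq M_*^d$. Let $\bar F_0$ be the projection of $F_0$ onto
$V$, and write $h=F-\bar F_0$. By the choice of $M_*$,
\begin{equation}\label{tail}
\|F_0-\bar F_0\|\lesssim M_*^{d/2-\alpha}=\eps M_*^{-1-d/2},\qquad \|F_0-\bar F_0\|_\infty\lesssim\eps .
\end{equation}
For large $\alpha$ we have $N\le M_*$ and $\rho\le1$. The two values of $a$ are chosen so that
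\begin{equation}\label{rho}
\rho^{-1}=N^{d+3}M_*^{-4}\lesssim D\ \text{ in case \textbf{i)}},\qquad
\rho^{-2}=N^{d-1}\lesssim D\ \text{ in case \textbf{ii)}}.
\end{equation}
Put $\delta=\eps N^{(d+3)/2}\log(1/\eps)$, which is the claimed rate, and
$s=\eps\sqrt D\log(1/\eps)$. In expressions $D^C\eps^c$ below, the positive exponents $C$ and $c$
depend only on $d$. Since $D\simeq\eps^{-d/(\alpha-d-1)}$, each of these finitely many expressions
tends to zero if $\alpha\ge\alpha_0(d)$.

\textbf{Step 1: the information matrix.} On $V$ define symmetric matrices $H$ and $Q$ by
\[
\langle h,Hh\rangle=\frac{\|\I h\|^2}{\eps^2},\qquad Q=H+\diag(\lambda_k^2),\qquad
\lambda_k^{-1}=\rho2^{(d/2-\alpha)k}=\eps N^2(N/2^k)^{\alpha-d/2}.
\]
Lemma~\ref{lem:inverse}\,\textbf{i)}, with $M$ a large multiple of $M_*$, gives
\begin{equation}\label{Hinv}
\|h\|\lesssim M_*^2\|\I h\|\ \text{ for }h\in V,\qquad\text{that is,}\qquad
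\|H^{-1}\|\lesssim\eps^2M_*^4 .
\end{equation}

Suppose that $\langle h,Qh\rangle\le1$. Then $\|\I h\|\le\eps$, and level $k$ of $h$ has norm at most
$\lambda_k^{-1}$. Treating the levels with $2^k\le N$ and $2^k>N$ separately in
Lemma~\ref{lem:inverse}\,\textbf{i)}, we find
$\|h\|\lesssim\eps M^2+(N/M)\|h\|+\eps N^2$. Taking $M$ to be a large multiple of $N$ yields
\begin{equation}\label{Qinv}
\|h\|\lesssim\eps N^2\qquad\text{whenever }\langle h,Qh\rangle\le1 .
\end{equation}
As $\alpha-d/2>d+3$, such $h$ also satisfy $\|h\|_{H^{d+3}}\lesssim\eps N^{d+5}$. By part \textbf{iii)}
of Lemmas~\ref{lem:inverse} and \ref{lem:transport},
\begin{equation}\label{trace}
\tr Q^{-1}=\int_{K'}\sup_{\langle h,Qh\rangle\le1}h(x)^2\,dx\lesssim\eps^2N^{d+3}\log N .
\end{equation}

\textbf{Step 2: the linear posterior.} In the notation of Lemma~\ref{lem:compare}, put
$a_1=\mG(F)-\mG(F_0)$ and $a_2=\I h$, and let $d\tilde\Pi\propto e^{\ell_2}d\Pi_\eps$. We claim that
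\begin{equation}\label{linpost}
E\,\tilde\Pi\big(\|h\|>\delta/2\ \text{ or }\ \|\I h\|>s\big)\to0 .
\end{equation}
In case \textbf{i)} we apply Lemma~\ref{lem:laplace} with $x=\bar F_0$, for which
$\sum\lambda_i|x_i|\le r/\rho$. Taking $A=I$ and using \eqref{rho}, \eqref{Hinv} and \eqref{trace}
bounds the expected mass of the first event by $\exp((2r-c\log^2(1/\eps))/\rho)$. Taking $A=H^{1/2}$
bounds that of the second by $\exp(2r/\rho-cD\log^2(1/\eps))$. Both tend to zero.

In case \textbf{ii)}, the law of $h$ under $E\tilde\Pi$ is normal. Its covariance is at most $2Q^{-1}$,
and its mean $z=-Q^{-1}\diag(\lambda_k^2)\bar F_0$ satisfies $\langle z,Qz\rangle\le r^2/\rho^2$. By
\eqref{rho}, \eqref{Qinv} and \eqref{trace}, the second moments of $\|h\|$ and $\|\I h\|$ are
$O(\eps^2N^{d+3}\log N)$ and $O(\eps^2D)$. Markov's inequality gives \eqref{linpost}.

\textbf{Step 3: localisation.} Let $\mathcal S=\{F\in V:\|F\|_{\ba}\le D^2\}$. Since
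$\|F\|_{\ba}=\rho\sum|\xi_{kl}|$, we have $\Pi_\eps(\mathcal S^c)\le e^{-cD^2}$. By \eqref{rho}, shifting
a centred ball by $\bar F_0$ reduces its prior mass by a factor of at most $e^{CD}$. Therefore
\[
\Pi_\eps(\|h\|\le\eps)\ge e^{-CD}P\big(\max|\xi_{kl}|\le\eps/D\big)\ge e^{-C'D\log(1/\eps)} .
\]
On this ball $\|a_1\|\lesssim\eps$, by Lemma~\ref{lem:lin} and \eqref{tail}. The energy estimate shows
that $\mG$ is Lipschitz from $L^\infty$ to $L^2$, so $\mG(\mathcal S)$ has $\eps$-entropy
$O(D\log(1/\eps))$. These are the remaining mass, prior mass and entropy conditions, at rate $s$, of
the general contraction theorem for the white noise model \cite[Section~8.3]{GV17}. It shows that the
expected posterior mass of $\{F\in\mathcal S:\|a_1\|\le Cs\}$ tends to one.

Let $F$ lie in this set. Then $\|f\|_{C^2}+\|u_f\|_{H^3}\lesssim D^C$. By interpolation and
\eqref{stab}, $\|f-f_0\|\lesssim D^C\eps^{1/3}$. Interpolating with the $C^1$ bound and inverting $\Phi$
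gives $\|F-F_0\|_\infty\lesssim D^C\eps^c$. By Lemma~\ref{lem:lin}, \eqref{tail} and \eqref{Hinv},
\[
\|\I h\|\lesssim s+D^C\eps^c\,\|\I h\| .
\]
The last term can be absorbed. So the posterior concentrates on $B=\{F\in V:\|\I h\|\le C_1s\}$ for
some $C_1\ge1$.

\textbf{Step 4: comparison.} On $B$ we have $\|F-F_0\|_\infty\lesssim D^C\eps$, by \eqref{tail} and
\eqref{Hinv}. Lemma~\ref{lem:lin} and \eqref{tail} then give
\[
\|a_1-a_2\|\lesssim D^C\eps^2+\eps M_*^{-1-d/2}\lesssim\eps M_*^{-1-d/2},\qquad \|a_i\|\lesssim s .
\]
The bound in Lemma~\ref{lem:compare} is $O(\log(1/\eps)/M_*)$, which tends to zero. Apply that lemma to
$B$ and to $B_1=B\cap\{\|h\|>\delta/2\}$; if $B_1$ has prior mass zero there is nothing to prove. By
\eqref{linpost},
\[
\Pi_\eps(B_1|Y_\eps)\le\frac{Z_1(B_1)}{Z_1(B)}=(1+o_P(1))\frac{\tilde\Pi(B_1)}{\tilde\Pi(B)}=o_P(1).
\]
Together with Step 3 and \eqref{tail}, this proves the theorem. \qed

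\section{Concentration of Laplace posteriors in linear models}\label{sec:laplace}

The following inequality does not require the information matrix to be diagonal in the basis of the
prior.

\begin{lem}\label{lem:laplace}
Let $\pi(h)\propto\exp(-\sum_i\lambda_i|h_i|)$ be a probability density on $\R^D$, let $H$ be positive
definite, and put $Q=H+\diag(\lambda_i^2)$. For $x,\xi\in\R^D$ let $\mu_{x,\xi}$ be the probability
measure with density proportional to $\exp(-|H^{1/2}h-\xi|^2/2)\,\pi(x+h)$. If $\xi$ is standard
normal, then for every non-zero matrix $A$ and $t>0$,
\[
E\mu_{x,\xi}\Big(|Ah|>2\sqrt{\tr(AQ^{-1}A^\top)}+t\Big)
\le\exp\Big(2\sum_i\lambda_i|x_i|-\frac{t^2}{4\|AH^{-1/2}\|^2}\Big).
\]
\end{lem}

\begin{proof}
Since $|\log\pi(x+h)-\log\pi(h)|\le\sum\lambda_i|x_i|$, it suffices to treat $x=0$. Let
$\mu=E\mu_{0,\xi}$. This measure is symmetric; let $\Sigma$ be its covariance.

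\textbf{Step 1: the likelihood.} In the variable $y=H^{1/2}h$, each $\mu_{0,\xi}$ is $1$-strongly
log-concave. So a $1$-Lipschitz function $\phi(y)$ is sub-Gaussian about its mean, with variance factor
$1$ \cite[Chapter~5]{BGL14}. The gradient of $\xi\mapsto\mu_{0,\xi}(\phi)$ is the covariance of $\phi$
and $y$, which has norm at most $1$ by the Poincar\'e and Cauchy--Schwarz inequalities. By Gaussian
concentration in $\xi$, $\phi$ is sub-Gaussian under $\mu$ with variance factor $2$. Consequently
$\Sigma\preceq2H^{-1}$ and
\begin{equation}\label{conc}
\mu\Big(|Ah|>\sqrt{\tr(A\Sigma A^\top)}+t\Big)\le\exp\Big(-\frac{t^2}{4\|AH^{-1/2}\|^2}\Big).
\end{equation}

\textbf{Step 2: the prior.} Let $\gamma$ be the standard normal density. The density of $\mu$ is
$\pi\Psi$, where
\[
\Psi(h)=\int\frac{\gamma(\xi-H^{1/2}h)}{Z(\xi)}\,d\xi,\qquad
Z(\xi)=\int e^{\langle\xi,H^{1/2}h'\rangle-\langle h',Hh'\rangle/2}\,\pi(h')\,dh' .
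\]
The function $Z$ is even and log-convex. By Pr\'ekopa's theorem, $\Psi$ is even, bounded and
log-concave.

We now argue as in \cite{ENT18,BK20}. The density $\pi$ is the mixture of $N(0,\diag(\tau_i))$ over
independent exponential variables $\tau_i$ with means $2/\lambda_i^2$. So $\mu$ is a mixture of the
symmetric probability measures proportional to $\Psi\,dN(0,\diag(\tau_i))$. Each has covariance at most
$\diag(\tau_i)$, by the Brascamp--Lieb inequality. The new mixing law has density
$\tau\mapsto\int\Psi\,dN(0,\diag(\tau_i))$ with respect to the old one. By Anderson's inequality this
density is non-increasing in each $\tau_i$, so the mean of $\tau_i$ does not increase. Hence
$\Sigma\preceq2\diag(\lambda_i^{-2})$.

Inverting and averaging the two covariance bounds gives $\Sigma^{-1}\succeq Q/4$. Inserting
$\Sigma\preceq4Q^{-1}$ in \eqref{conc} completes the proof.
\end{proof}

\end{document}
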